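\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{{\bf Definition}}
\newtheorem*{remark}{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ov}{\omega_{\rm vort}}

\begin{document}

\title[Vortices for arbitrary area measures and weights]{Abelian Vortices for Arbitrary Area Measures and Parabolic Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the abelian vortex equation on a punctured compact Riemann surface when the parabolic weights are arbitrary real numbers and the area form is any Radon measure that vanishes on polar sets. We first give a necessary and sufficient condition for a solution to exist. Then, assuming only that the total area is finite, we compute the K\"ahler class and the volume of the moduli space. Finally, for surfaces with cone points and cusps, we determine the singularities of the $L^2$-metric and its total scalar curvature. At critical weights the moduli space can acquire cone singularities, and the known formula for the total scalar curvature then needs an explicit correction.
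\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g$, an area form $\omega_X$, and positive constants $e^2$ and $\tau$. Given a holomorphic line bundle $L$ of degree $d$ and a nonzero holomorphic section $\phi$, the abelian vortex equation asks for a hermitian metric $h$ on $L$ with
\begin{equation}\label{vortex}
F_h-\ii\,e^2\big(|\phi|_h^2-\tau\big)\,\omega_X=0 .
\end{equation}
Put $\mu=\frac{e^2\tau}{2\pi}\,\omega_X$ and $A=\mu(X)$. For smooth $\omega_X$ a solution exists precisely when $d<A$, and it is unique \cite{Br}. The moduli space is then $\Sym^d(X)$. It carries a K\"ahler metric, the $L^2$-metric, whose class, volume and total scalar curvature are known \cite{MN,Pe,Ba1}.

Baptista and Biswas \cite{BB}, building on \cite{BG}, allowed finitely many points where $\omega_X$ behaves like $|z|^{2\beta}$ and $h$ like $|z|^{2\alpha}$. They assumed that $\alpha\ge0$ and $\beta>-1$ and, on the sphere, that the number of points with $\beta<0$ is not one. They found that the moduli space is unchanged, and that the existence condition and the formulae persist once $A$ is replaced by $A-\sum\alpha$. Their hypotheses leave out hyperbolic cusps and ends of infinite area. They also leave out the negative weights produced by the pull-back construction of \cite[Section 6]{BB}.

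In this article the weights are arbitrary and no asymptotic form is imposed on the metric. We fix a finite set $S\subset X$ and real numbers $\alpha_p$, $p\in S$. For $\mu$ we take any nonzero positive Radon measure on $X\setminus S$ that is \emph{diffuse}, meaning that it vanishes on polar sets. Every area form with locally integrable density on $X\setminus S$ is diffuse, and so are many singular measures. The mass $A$ may be infinite.

Several earlier results bear on the existence problem. For Lebesgue measure in the plane, V\'azquez \cite{Va} found the sharp bound on the atoms of the data in the corresponding scalar equation. Troyanov \cite{Tr} and Hulin and Troyanov \cite{HT} treated the related problem of prescribing curvature on conical and open surfaces. For metrics of power type and finite area, our existence statement is close to these works. Vortices on cylindrical ends are studied in \cite{Ve}. We borrow the method of good measures from Brezis, Marcus and Ponce \cite{BMP}, and the rule for superposing vortices from Baptista \cite{Ba2}. The use of a critical value of an action as K\"ahler potential follows Chen and Manton \cite{CM}.

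The article is organized as follows. Section 2 gives a necessary and sufficient condition for existence (Theorem \ref{existence}). Besides $d+\sum\alpha_p<A$, there is one local condition at each puncture, governed by an integrability exponent of $\mu$ in the fine topology. From Section 3 on the area is finite, and in that section we construct the $L^2$-metric and its potential. In Section 4 we show that the formulae of \cite{BB} for the K\"ahler class and the volume hold for all measures and all weights, once the zeros forced on $\phi$ are taken into account (Theorem \ref{volume}). Their formula for the total scalar curvature does not extend in this way. In Section 5 we find the correct one for surfaces with cone points and cusps, again for all weights (Theorem \ref{curvature}).

As an illustration, take one vortex, with zero weights, on a sphere with $n$ punctures and its complete metric of curvature $-1$. Here $A=e^2\tau(n-2)$. When $A>1$ the moduli space is a sphere of area $2\pi^2(A-1)/e^2$, and the vortex reaches each cusp in finite distance. For $e^2\tau\le1/2$ the total curvature is $4\pi$. For $e^2\tau>1/2$ each cusp becomes a cone point of angle $\pi/(e^2\tau)$, and the total curvature is
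\[
2\pi\Big(2-n+\frac{n}{2e^2\tau}\Big).
\]

\section{Existence of solutions}

Write $dd^c=\frac{\ii}{2\pi}\partial\db$, so that $dd^c\log|z|^2=\delta_0$. We identify divisors with measures, and put $\alpha=\sum\alpha_p\delta_p$. Fix a smooth area form $\omega_0$ of mass one and a symmetric Green function $G\le0$ for it. The potential $U_\sigma=\int G(\cdot,x)\,d\sigma(x)$ of a finite measure satisfies $dd^cU_\sigma=\sigma-\sigma(X)\omega_0$. Let $\mathcal D$ be the space of $w\in L^1(X)$ for which $dd^cw$ is a finite signed measure. Such a function is a potential plus a constant. It is therefore defined outside a polar set, and so $\mu$-almost everywhere.

\begin{definition}
Let $D=\sum n_p\,p$ be the divisor of $\phi$. A possibly singular hermitian metric $h$ is a \emph{vortex solution with weights $\alpha$} if $w=\log(|\phi|_h^2/\tau)$ satisfies
\begin{equation}\label{scalar}
w\in\mathcal D,\qquad \ee^w-1\in L^1(\mu),\qquad dd^cw=(\ee^w-1)\mu+\sigma ,
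\end{equation}
with $\sigma=D+\alpha$.
\end{definition}

By the Poincar\'e--Lelong formula, this says that \eqref{vortex} holds on $X\setminus S$ with finite flux, and that $dd^c\log h$ has an atom $\alpha_p$ at $p$. Where $\omega_X$ is smooth on $X\setminus S$, so is $h$, by elliptic regularity.

A set $E\not\ni p$ is \emph{thin} at $p$ if some subharmonic function near $p$ is finite at $p$ and tends to $-\infty$ as $p$ is approached within $E$. This holds vacuously if $p\notin\overline E$. A \emph{fine neighborhood} of $p$ is a Borel set whose complement is thin at $p$. We say that $p$ has \emph{finite area} if some fine neighborhood of $p$ has finite $\mu$-measure. In that case, with $z$ a coordinate centered at $p$, we put
\[
c_p=\sup\Big\{c\ge0:\int_W|z|^{-2c}d\mu<\infty\text{ for some fine neighborhood $W$ of $p$}\Big\}.
\]

\begin{theorem}\label{existence}
The pair $(L,\phi)$ has at most one vortex solution with weights $\alpha$. It has one if and only if
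\begin{itemize}
\item[(a)] $d+\sum\alpha_p<A$;
\item[(b)] $n_p+\alpha_p\ge-c_p$ at every $p\in S$ of finite area;
\item[(c)] $n_p+\alpha_p=0$ at every other $p\in S$.
\end{itemize}
\end{theorem}

\begin{remark}
By the sub-mean value inequality, the proportion of the circle $|z|=r$ occupied by a thin set tends to zero with $r$. So ordinary neighborhoods suffice whenever $\mu$ is comparable to a rotation invariant measure. A density of order $|z|^{2\beta}$ gives $c_p=1+\beta$ if $\beta>-1$, and falls under (c) if $\beta\le-1$. A hyperbolic cusp has $c_p=0$. In the range of \cite{BB} only (a) remains, and the sphere needs no extra hypothesis.
\end{remark}

\begin{remark}
In general the fine topology cannot be avoided. Add to a smooth area form a mass $n^{-2}$ spread uniformly on the disk of center $2^{-n}$ and radius $\ee^{-n^3}$, for each $n\ge2$. No negative power of $|z|$ is then integrable. However, the function $\sum n^{-5/2}\log|z-2^{-n}|$ shows that the union of the disks is thin at $0$, and so $c_0=1$.
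\end{remark}

We use three facts from potential theory. Functions in the Sobolev space $H^1(X)$ are always taken quasi-continuous, and $E(u,v)=\frac{\ii}{2\pi}\int\partial u\wedge\db v$ is the Dirichlet form.

\begin{itemize}
\item[(P1)] A measure is the sum of a diffuse part $\sigma_{\rm d}$ and a part $\sigma_{\rm c}$ carried by a polar set. If $dd^cv$ is locally a measure, so is $dd^cv^+$, and
\[
(dd^cv^+)_{\rm d}\ge 1_{\{v>0\}}(dd^cv)_{\rm d},\qquad(-dd^cv^+)_{\rm c}=(-dd^cv)^+_{\rm c}.
\]
See \cite[Theorem 1.1 and Remark 1]{BP}.
\item[(P2)] If $w\in\mathcal D$, then $w/\log|z|^2$ tends to $dd^cw(\{p\})$ as $z\to p$ within a suitable fine neighborhood \cite[Chapter 7]{AG}.
\item[(P3)] Call $\sigma$ \emph{tame} if $U_{|\sigma|}$ is bounded. Tame measures are diffuse and, having finite energy, act continuously on $H^1(X)$. A finite diffuse $\sigma\ge0$ is the increasing limit of its restrictions to $\{U_\sigma\ge-n\}$, and these are tame by the maximum principle.
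\end{itemize}

Call a finite signed measure $\sigma$ \emph{good} if \eqref{scalar} has a solution. We write $\|\sigma\|$ for the total variation, and put $j(x)=\ee^x-1-x\ge0$.

\begin{lemma}\label{comparison}
If $w_1,w_2$ solve \eqref{scalar} for $\sigma_1,\sigma_2$, then $\|\ee^{w_1}-\ee^{w_2}\|_{L^1(\mu)}\le\|\sigma_1-\sigma_2\|$. If $\sigma_1\ge\sigma_2$, then $w_1\le w_2$.
\end{lemma}

\begin{proof}
By (P1),
\[
dd^c(w_1-w_2)^+\ge(\ee^{w_1}-\ee^{w_2})^+\mu-(\sigma_2-\sigma_1)^+ .
\]
Integrating this, and the inequality with the indices exchanged, gives the first claim. If $\sigma_1\ge\sigma_2$, then $(w_1-w_2)^+$ is subharmonic, hence constant, and it vanishes $\mu$-almost everywhere.
\end{proof}

\begin{lemma}\label{closed}
If the $\sigma_n$ are good, $\|\sigma_n-\sigma\|\to0$ and $\sigma(X)<A$, then $\sigma$ is good.
\end{lemma}

\begin{proof}
We may assume that $\sum\|\sigma_n-\sigma\|<\infty$. Let $w_n$ be the solutions. By Lemma \ref{comparison}, $f_n=\ee^{w_n}-1$ has a limit $f$ in $L^1(\mu)$, and $\sum\|f_n-f\|_{L^1(\mu)}<\infty$. Write $w_n=U_{f_n\mu+\sigma_n}+a_n$. The measure $\sum(|f_n-f|\mu+|\sigma_n-\sigma|)$ is finite, so its potential is finite outside a polar set. There $w_n-a_n\to U_{f\mu+\sigma}$. Also $\ee^{w_n}\to1+f$ almost everywhere for $\mu$. Since $\int f\,d\mu=-\sigma(X)>-A$, this limit is positive on a set of positive measure. Hence $a_n$ has a finite limit $a$, and $U_{f\mu+\sigma}+a$ is a solution.
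\end{proof}

\begin{lemma}\label{diffuse}
If $\sigma$ is good, $\nu$ is a finite signed diffuse measure and $(\sigma+\nu)(X)<A$, then $\sigma+\nu$ is good.
\end{lemma}

\begin{proof}
By (P3) and Lemma \ref{closed} we may take $\nu$ tame. Let $w$ be the solution for $\sigma$, and put $m=\ee^w\mu$. Then $m(X)=A-\sigma(X)>\nu(X)$. On $H^1(X)$ consider
\[
J(v)=\tfrac12E(v,v)+\int j(v)\,dm+\int v\,d\nu .
\]
This is convex, and lower semicontinuous by Fatou's lemma. Choose a tame $m'$ with $0\le m'\le m$ and $m'(X)>\max(\nu(X),0)$. If $a$ is the $m'$-mean of $v$, the Jensen and Poincar\'e inequalities give
\begin{equation}\label{coercive}
J(v)\ge\tfrac12E(v,v)-C\,E(v,v)^{1/2}+m'(X)j(a)+a\,\nu(X).
\end{equation}
So $J$ is coercive and has a minimizer $v$.

Let $v_k$ be the truncation of $v$ at $\pm k$. Comparing $v$ with $v-\epsilon v_k$ as $\epsilon\downarrow0$, we get $\int(\ee^v-1)v_k\,dm\le k\|\nu\|$. Dividing by $k$ and letting $k\to0$ shows that $\ee^v-1\in L^1(m)$. The Euler--Lagrange equation $dd^cv=(\ee^v-1)m+\nu$ holds against smooth functions that vanish near $S$. It extends across $S$, because there are cutoffs $0\le\chi_n\le1$ that vanish near $S$ and tend to $1$ in $H^1$ and pointwise off $S$. Then $w+v$ is a solution for $\sigma+\nu$.
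\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Uniqueness follows from Lemma \ref{comparison}. Put $\lambda=D+\alpha=\sum\lambda_p\delta_p$.

Suppose that $w$ is a solution. Integration gives (a). If $\lambda_p>0$, then by (P2) we have $|\ee^w-1|\ge1/2$ on a fine neighborhood of $p$. If $\lambda_p<0$ and $0<t<1$, then likewise $\ee^w-1\ge|z|^{2t\lambda_p}$ on a fine neighborhood. This gives (b) and (c).

Conversely, assume (a)--(c) and fix $0<t<1$. Each point with $\lambda_p\ne0$ has a fine neighborhood $W$ on which $|z|^{2t\lambda_p}-1$ is $\mu$-integrable. We work in the disk $|z|<1/2$. By thinness there is a positive measure $\sigma$, supported near $0$, such that $\int\log|z-\zeta|^2d\sigma(\zeta)$ is finite at $0$ and tends to $-\infty$ as $z\to0$ outside $W$. The part of this integral where $|z-\zeta|\ge|\zeta|/2$ stays bounded, and on the remaining part $|\zeta|<2|z|$.

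The measure $\sigma'=-\log|\zeta|^2\,\sigma$ is finite and has no atom at $0$. By the last observation, its potential $U'(z)=\int\log|z-\zeta|^2d\sigma'$ satisfies $U'/\log|z|^2\to\infty$ as $z\to0$ outside $W$. Hence, for small $r$, the function
\[
\psi_p=\big(U'-\log|z/r|^2\big)^+
\]
vanishes outside $W\cap\{|z|<r\}$. It satisfies $0\le\psi_p\le-\log|z|^2$, and (P1) gives $(dd^c\psi_p)_{\rm c}=-\delta_p$.

Take the disks disjoint and put $w=-t\sum\lambda_p\psi_p$. Then $\ee^w-1\in L^1(\mu)$, so the measure $dd^cw-(\ee^w-1)\mu$ is good. It differs from $t\lambda$ by a diffuse measure, and $t\lambda(X)<A$. By Lemma \ref{diffuse}, $t\lambda$ is good. Let $t\to1$ and apply Lemma \ref{closed}.
\end{proof}

\section{The K\"ahler metric on the moduli space}

From now on we assume that $A<\infty$ and that
\[
V:=A-d-\sum\alpha_p>0 .
\]
Let $k_p$ be the least non-negative integer with $k_p+\alpha_p\ge-c_p$, and put $N=d-\sum k_p$. By Theorem \ref{existence}, the moduli space consists of the divisors $\sum k_p\,p+D$ with $D$ in
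\[
M=\Sym^N(X).
\]
It is empty if $N<0$ and a point if $N=0$, so we assume $N\ge1$. In the proofs we absorb the forced zeros into the weights, replacing $\alpha_p$ by $\alpha_p+k_p$ and $d$ by $N$. This leaves $V$ unchanged.

The superposition rule of \cite{Ba2} now removes the weights altogether. Let $w_0$ solve \eqref{scalar} with $\sigma=\alpha$, and put $\mu_0=\ee^{w_0}\mu$. This is a diffuse measure of mass $N+V$. The solution for $D\in M$ is $w_0+w_D$, where
\begin{equation}\label{reduced}
dd^cw_D=(\ee^{w_D}-1)\mu_0+D .
\end{equation}
Write $m_D=\ee^{w_D}\mu_0=\frac{e^2}{2\pi}|\phi|_h^2\,\omega_X$. Let $X^\circ$ be the open set where $U_{\mu_0}$ is locally bounded, and put $M^\circ=\Sym^N(X^\circ)$. Since $w_0=U_{\mu_0}+U_\alpha-U_\mu+{\rm const}$, we have
\begin{equation}\label{mu0}
\mu_0\le C\,\ee^{U_\alpha-U_\mu}\mu .
\end{equation}
In particular, $X^\circ\supset X\setminus S$ if $\omega_X$ is smooth on $X\setminus S$.

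A tangent vector $\xi\in T_DM=H^0(\mathcal O(D)|_D)$ is a principal part along $D$. It is represented by the deformations $\dot\phi=f\phi$, $\dot A^{0,1}=-\db f$ of the section and the connection. Here $f$ is locally of class $H^1$ after subtraction of $\xi$, and $\db f$ is computed away from $D$. Two representatives differ by an infinitesimal complex gauge transformation. The horizontal one is orthogonal to all such transformations, so it has least norm. Thus the $L^2$-metric is $\frac{2\pi}{e^2}\|\xi\|^2$, where
\begin{equation}\label{norm}
\|\xi\|^2=\inf_f\Big(\|\db f\|^2+\int|f|^2dm_D\Big),
\end{equation}
and $\|a\|^2=\frac{\ii}{2\pi}\int\bar a\wedge a$ for a $(0,1)$-form $a$. Its fundamental form is $\ov=\frac{2\pi^2}{e^2}\Omega$, where $\Omega$ restricts to $\frac{\ii}{2\pi}\|\partial_t\|^2dt\wedge d\bar t$ on holomorphic disks. The normalization is the one that gives the K\"ahler class stated in \cite{Ba1,BB}.

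\begin{proposition}\label{kahler}
The form $\Omega$ is a real analytic K\"ahler form on $M^\circ$. With the notation introduced below,
\begin{equation}\label{potential}
\Omega=\theta_0+V\eta_0+dd^c\Phi_{\mu_0}=\theta_0+dd^cK,\qquad
\frac{\partial K}{\partial t_i}=\int_X\frac{\partial\Gamma_t}{\partial t_i}\,dm_{D_t}.
\end{equation}
\end{proposition}

Near any $D_0\in M$, a divisor $D_t=\sum x_i$ is given by monic polynomials $P_t$ in coordinate disks around the points of $D_0$. Their coefficients are holomorphic coordinates $t$ on $M$, centered at $D_0$. Choose $g_0$ on these disks with $dd^cg_0=\omega_0$, and put
\[
R(t)=\sum g_0(x_i),\qquad\Gamma_t=U_{D_t}+R(t).
\]
The sum of a harmonic function over the roots of $P_t$ is pluriharmonic in $t$. So $\Gamma_t$ away from $D_0$, and $\Gamma_t-\log|P_t|^2$ near $D_0$, are smooth and pluriharmonic in $t$. In particular $t\mapsto\ee^{\Gamma_t}\in C^1(X)$ is real analytic.

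The currents $dd^cR$ patch to a current $\eta_0$ on $M$. For fixed $x$, the function $D\mapsto U_D(x)$ has $dd^c$ equal to $[Z_x]-\eta_0$, where $Z_x=x+\Sym^{N-1}(X)$. Hence $\eta_0$ represents the class $\eta$ dual to $Z_x$. Next, take a basis of holomorphic $1$-forms with $\ii\int\psi_k\wedge\bar\psi_l=\delta_{kl}$, and put $\zeta_k=\sum_i\int^{x_i}\psi_k$. The form $\theta_0=\ii\sum d\zeta_k\wedge d\bar\zeta_k$ represents the pull-back $\theta$ of the theta class of the Jacobian.

Finally, let $\nu$ be a finite positive diffuse measure with $\nu(X)>N$. For $D$ with $U_D\in L^1(\nu)$, put
\[
J_{\nu,D}(u)=\tfrac12E(u,u)+\int j(U_D+u)\,d\nu+N\int u\,\omega_0,
\]
\[
\Phi_\nu(D)=\min_{H^1}J_{\nu,D}+\int U_D\,d\nu,\qquad K=\Phi_{\mu_0}+VR .
\]
Choose a positive tame $\nu'\le\nu$ of mass greater than $N$. As in \eqref{coercive},
\begin{equation}\label{coercive2}
J_{\nu,D}(u)\ge J_{\nu',D}(u)\ge C^{-1}\|u\|_{H^1}-C ,
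\end{equation}
with $C$ depending on $\nu'$ but not on $D$. So the minimum is attained, and for the minimizer $u$ the function $U_D+u$ solves \eqref{reduced} with $\nu$ in place of $\mu_0$. Using \eqref{coercive2} and the competitor $u=0$, we obtain
\begin{equation}\label{bounds}
\sum_iU_\nu(x_i)-C\ \le\ \Phi_\nu\Big(\sum_i x_i\Big)\ \le\ 0 .
\end{equation}

\begin{lemma}\label{linear}
Let $m\ge0$ be finite, diffuse and nonzero, and let $\nu\ge0$ be tame. If $|\sigma|\le m+\nu$, the equation $-dd^cv+vm=\sigma$ has a unique weak solution $v=T\sigma$ in $\mathcal H=H^1\cap L^2(m)$. It is bounded in $\mathcal H$ and, outside a polar set, in supremum norm, by constants independent of $\sigma$.
\end{lemma}

\begin{proof}
Take a nonzero positive tame $m'\le m$. The form $E(v,v)+\int v^2dm$ controls the $H^1$ norm, so the Lax--Milgram lemma defines $T$. Testing with $v^-$ shows that $T$ preserves positivity. Clearly $Tm=1$. Put $c=\nu(X)/m'(X)$ and $u=cU_{m'}-U_\nu+C$, with $C$ so large that $u\ge c$. Then $-dd^cu+um\ge\nu$, so $T\nu\le u$.
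\end{proof}

\begin{proof}[Proof of Proposition \ref{kahler}]
Let $D_0\in M^\circ$. Write
\[
w_{D_t}=\Gamma_t+u_t,\qquad m=m_{D_0},\qquad\widetilde m=\ee^{u_0}\mu_0=\ee^{-\Gamma_0}m .
\]
The function $u_0=U_m-U_{\mu_0}+{\rm const}$ is bounded above near $D_0$. Hence $\widetilde m$ is bounded by a multiple of $m$ plus a tame measure. For $v=u_t-u_0$, equation \eqref{reduced} reads $dd^cv=\ee^{\Gamma_t+v}\widetilde m-m$. It is satisfied if
\[
v=T\big((\ee^{\Gamma_0}(1+v)-\ee^{\Gamma_t+v})\,\widetilde m\big).
\]
The right side is analytic in $t$ and $v\in L^\infty(\mu_0)$. It vanishes at $(0,0)$, and so does its $v$-derivative. By the implicit function theorem and uniqueness, $u_t-u_0$ is real analytic in $t$ with values in $L^\infty(\mu_0)\cap H^1$. Consequently
\[
K(t)=\tfrac12E(u_t,u_t)+\int(\ee^{\Gamma_t+u_t}-1-u_t)\,d\mu_0+N\int u_t\,\omega_0
\]
is real analytic. Since $u_t$ is a critical point, the formula for $\partial K$ follows.

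Let a prime denote the holomorphic derivative along $\xi$ at $t=0$. The function $\Gamma'$ has principal part $\xi$ and is harmonic after this is subtracted. So $\db\Gamma'$ is an antiholomorphic form. Pairing it with the $\psi_k$ and taking residues gives $\|\db\Gamma'\|^2=2\pi\sum|\zeta_k'|^2$. Put $f=\Gamma'+u'$. Differentiating the equation for $v$, we get
\[
E(u',\chi)+\int f\chi\,dm=0\qquad(\chi\in\mathcal H).
\]
Since $\db\Gamma'$ is orthogonal to all $\db\chi$, this says that $f$ is the minimizer in \eqref{norm}. Taking $\chi=\overline{u'}$, we find
\[
\partial_\xi\db_\xi K=\int\Gamma'\bar f\,dm=\int|f|^2dm+\|\db u'\|^2=\|\xi\|^2-\|\db\Gamma'\|^2 .
\]
This proves \eqref{potential} at the arbitrary point $D_0$. If $\|\xi\|=0$, then $f$ is meromorphic and vanishes $m$-almost everywhere, so $f=0$ and $\xi=0$.
\end{proof}

\section{K\"ahler class and volume}

For a general measure $M^\circ$ can be small, or even empty. The $L^2$-metric nevertheless defines a current on all of $M$. By its volume we mean the mass of the non-pluripolar product $\ov^N/N!$, in the sense of \cite{BT,GZ}. If $X\setminus X^\circ$ is polar, this is the Riemannian volume of $M^\circ$. That is the case for every smooth metric of finite area on $X\setminus S$, whatever its behavior at the punctures.

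\begin{theorem}\label{volume}
Let $\nu_n$ be positive tame measures increasing to $\mu_0$. The $L^2$ K\"ahler forms of $N$ vortices on $(X,\nu_n)$, with zero weights, converge weakly to a closed positive current $\ov$ on $M$. It is independent of the sequence and equals the $L^2$ K\"ahler form on $M^\circ$. Its class and volume are
\[
[\ov]=\frac{2\pi^2}{e^2}(V\eta+\theta),\qquad
{\rm Vol}\,M=\Big(\frac{2\pi^2}{e^2}\Big)^N\sum_{i=0}^{\min(g,N)}\binom gi\frac{V^{N-i}}{(N-i)!}.
\]
\end{theorem}

\begin{remark}
The class alone gives only an upper bound for the volume. The theorem says that no volume is lost at the singularities.
\end{remark}

We recall from \cite{Mac} that $\int_M\eta^{N-i}\theta^i=g!/(g-i)!$ for $i\le\min(g,N)$, that $\theta^{g+1}=0$, and that $c_1(M)=(N+1-g)\eta-\theta$. The theorem follows from the first two facts and two lemmas.

\begin{lemma}
The functions $\Phi_{\nu_n}$ converge to $\Phi_{\mu_0}$ in $L^1(M)$.
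\end{lemma}

\begin{proof}
We may assume $\nu_1(X)>N$. Fix $D$ with $U_D\in L^1(\mu_0)$. The minima of $J_{\nu_n,D}$ increase to a limit $a\le\min J_{\mu_0,D}$. By \eqref{coercive2}, a subsequence of the minimizers has a weak limit $u$ in $H^1$. Lower semicontinuity gives $J_{\nu_k,D}(u)\le a$ for each $k$, and monotone convergence gives $J_{\mu_0,D}(u)\le a$. So $\Phi_{\nu_n}\to\Phi_{\mu_0}$ almost everywhere. The convergence is dominated, by \eqref{bounds} with $\nu'=\nu_1$.
\end{proof}

For tame $\nu_n$, Proposition \ref{kahler} applies on all of $M$. The K\"ahler forms $\theta_0+(\nu_n(X)-N)\eta_0+dd^c\Phi_{\nu_n}$ therefore converge to the current
\[
\Omega=\theta_0+V\eta_0+dd^c\Phi_{\mu_0}.
\]
This proves everything except the volume formula.

\begin{lemma}
The non-pluripolar product $\Omega^N$ has mass $\int_M(V\eta+\theta)^N$.
\end{lemma}

\begin{proof}
The map $X^N\to M$ is a finite covering outside a pluripolar set, so we may work on $X^N$. There $\Omega_0=\theta_0+V\sum\omega_0(x_i)$ is a K\"ahler form. The function $\Phi_{\mu_0}$ agrees almost everywhere with an $\Omega_0$-plurisubharmonic function, which still satisfies \eqref{bounds}. Such a function is said to have full mass if its non-pluripolar Monge--Amp\`ere measure has mass $\int\Omega_0^N$. By \cite[Proposition 1.6]{GZ}, an $\Omega_0$-plurisubharmonic function that dominates one of full mass has full mass.

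By (P3) we can write $\mu_0=\nu'+\nu''$ with $\nu'$ tame, $\nu''\ge0$ and $\nu''(X)\le V$. Put $U=U_{\nu''}$ and $\Psi=\sum U(x_i)$. Then $\Psi$ is $\Omega_0$-plurisubharmonic, and $\Phi_{\mu_0}\ge\Psi-C$ by \eqref{bounds}. It remains to see that $\Psi$ has full mass.

The positive measure $\sigma_k=V\omega_0+dd^c\max(U,-k)$ on $X$ has mass $V$. On $\{U>-k\}$ it agrees with the diffuse measure $V\omega_0+dd^cU$, which also has mass $V$. So $\sigma_k(\{U\le-k\})\to0$. The function $\Psi_k=\sum\max(U(x_i),-k)$ is bounded, so $(\Omega_0+dd^c\Psi_k)^N$ has mass $\int\Omega_0^N$. By locality in the plurifine topology \cite{BT}, this measure agrees with the non-pluripolar measure of $\Psi$ on the set where all $U(x_i)>-k$. Since $\theta_0\le C\sum\omega_0(x_i)$, we also have
\[
(\Omega_0+dd^c\Psi_k)^N\le N!\,(\sigma_k+C\omega_0)^{\otimes N}.
\]
Hence its mass outside that set tends to zero.
\end{proof}

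\section{Cone points, cusps and total scalar curvature}

In this section $\omega_X$ is smooth and positive on $X\setminus S$. Near each $p\in S$ the metric has one of the forms
\[
f\,|z|^{2\beta_p}|dz|^2\quad(\beta_p>-1),\qquad\qquad\frac{f\,|dz|^2}{|z|^2\log^2|z|},
\]
with $f$ smooth and positive. In the first case $p$ is a cone point, $c_p=1+\beta_p$, and we put $\kappa_p=2$. In the second case $p$ is a cusp, $c_p=0$, and we put $\kappa_p=2e^2\tau f(p)$.

Call $p$ \emph{critical} if $\alpha_p+c_p$ is a non-positive integer. After the forced zeros are absorbed, this means $\alpha_p=-c_p$. Put
\[
b_p=\min(1,1/\kappa_p),\qquad Z=\bigcup_{p\ {\rm critical}}Z_p,\qquad\Delta=\sum_{p\ {\rm critical}}(1-b_p).
\]
The divisor $Z$ has simple normal crossings. Scalar curvature is normalized, as in \cite{BB}, to be the trace of the Ricci form.

\begin{theorem}\label{curvature}
The $L^2$-metric is real analytic and K\"ahler on $M\setminus Z$. Let $D_0\in Z$ contain the critical points $p_1,\dots,p_r$, and take coordinates at $D_0$ with $Z_{p_j}=\{t_j=0\}$. Write $\kappa_j,b_j$ for $\kappa_{p_j},b_{p_j}$.
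\begin{itemize}
\item[(i)] Near $D_0$ the metric is uniformly equivalent to $\sum\Lambda_j|dt_j|^2$. Here $\Lambda_j=1$ for $j>r$, while for $j\le r$
\[
\Lambda_j=|t_j|^{2b_j-2}\quad\text{if }\kappa_j\ne1,\qquad\Lambda_j=-\log|t_j|^2\quad\text{if }\kappa_j=1 .
\]
\item[(ii)] If all $\kappa_j=2$, the metric is smooth and K\"ahler in the variables $\sqrt{t_1},\dots,\sqrt{t_r},t_{r+1},\dots,t_N$. In particular, if $X$ has only cone points, then $M$ is a compact K\"ahler orbifold with isotropy $\mathbb Z/2$ along each component of $Z$.
\item[(iii)] The scalar curvature is integrable on $M\setminus Z$, with integral
\[
2\pi\Big(\frac{2\pi^2}{e^2}\Big)^{N-1}\sum_{i=0}^{\min(g,N-1)}\binom gi\,(N+1-2g+i-\Delta)\,\frac{V^{N-1-i}}{(N-1-i)!}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
In the range of \cite{BB} there are no critical points, so the metric is real analytic on all of $M$ and $\Delta=0$. Each critical cone point contributes $1/2$ to $\Delta$, whatever its angle. A correction of one half per cusp also occurs, for Weil--Petersson volumes, in \cite[Theorem 1.7]{TWZ}.
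\end{remark}

When a vortex approaches a critical point, the solution develops a long neck. The neck is described by the following function, which is constructed in the Appendix.

\begin{lemma}\label{profile}
For each $\kappa>0$ there is a decreasing function $H$ on $(0,\infty)$ with $H(0+)=0$ and $H''=x^{\kappa-2}\ee^H$, such that
\[
(x\partial_x)^kH=O(x^\gamma)\ \text{ on }(0,\infty)\qquad\text{for }k\ge1,\quad0\le\gamma<\min(1,\kappa).
\]
As $x\to0$, the function $Y=-xH'$ equals $x^{\min(1,\kappa)}(c+O(x^\epsilon))$ with $c>0$ if $\kappa\ne1$, and $x(-\log x+c+O(x^\epsilon))$ if $\kappa=1$. Here $\epsilon>0$, and the error bounds persist under powers of $x\partial_x$. For $\kappa=2$ one can take $H=-2\log(1+x/\sqrt2)$.
\end{lemma}

Near $p\in S$ put $y=-\log|z|^2$ and $\varpi=\frac{\ii}{2\pi}|z|^{-2}dz\wedge d\bar z$. For convex $F$ with $F'(\infty)=0$ we have $dd^cF(y)=F''(y)\varpi$, with no atom at $p$. Thus $U_\mu$ is H\"older continuous near a cone point, and $U_\mu+\kappa_p\log y$ is H\"older continuous near a cusp. Near a critical point, $\ee^{U_\alpha-U_\mu}\mu$ is therefore $y^{\kappa_p-2}\varpi$ times a positive H\"older function. Near any other point it has density in $L^{1+\epsilon}$. By \eqref{mu0}, $M\setminus Z\subset M^\circ$, which proves the first assertion of the theorem.

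For $D_0\in Z$ define $\Gamma_t$, $u_0$, $m$, $\widetilde m$ and $T$ as in Section 3. Then $\widetilde m$ is a constant multiple of $\ee^{U_m+U_\alpha-U_\mu}\mu$. Since $\ee^{\Gamma_0}$ vanishes at $p_j$, the measure $m$ has density in $L^{1+\epsilon}$ there, and $U_m$ is H\"older continuous there. So on a small disk $B_j=\{y>y_0\}$ around $p_j$,
\[
\ee^{\Gamma_t}\widetilde m=q_t\,y^{\kappa_j-2}\varpi ,
\]
where $q_t$ is smooth in $t$ with values in $C^{2\delta}(B_j)$, for some $0<\delta<1/2$. The number $q_t(p_j)$ is $|P_t(p_j)|^2$ times the exponential of a pluriharmonic function. We may therefore choose the holomorphic coordinates so that $q_t(p_j)=|t_j|^2$. Assertions (i) and (ii) do not depend on this choice.

We introduce auxiliary small variables $s_1,\dots,s_r>0$. Call a smooth function of $(t,s)$ \emph{admissible} if it is bounded together with all its derivatives in $t,\bar t,\log s$, and if each derivative that involves $\log s_j$ is $O(s_j^{2b_j/3})$. Let $H_j,Y_j$ be given by Lemma \ref{profile} for $\kappa_j$, and put $I_j(\rho)=Y_j(\rho^{1/\kappa_j}y_0)/y_0$.

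\begin{lemma}\label{neck}
There are admissible functions $v_j$ and $Q_i$ such that, near $D_0$ and off $Z$,
\begin{equation}\label{dK}
\partial K=\sum_{j\le r}I_j(s_j\ee^{v_j})\frac{dt_j}{t_j}+\sum_{i\le N}Q_i\,dt_i\qquad\text{at }s_j=|t_j|^2 .
\end{equation}
If all $\kappa_j=2$, they are smooth functions of $t$ and the $\sqrt{s_j}$, up to $s_j=0$.
\end{lemma}

\begin{proof}
Let $\mathcal B_\delta$ be the Banach algebra of $v\in L^\infty(X)$ that have values $v(p_j)$ with $v-v(p_j)=O(|z|^\delta)$ on $B_j$. Let $\mathcal M_\delta$ be the Banach space of measures bounded by a multiple of $|z|^\delta\varpi$ on each $B_j$, and of $\widetilde m+\omega_0$ elsewhere. It contains $m$. Its elements are bounded by multiples of $m$ plus a fixed tame measure, so Lemma \ref{linear} applies. For $\sigma\in\mathcal M_\delta$, the function $T\sigma$ is thus bounded and $dd^cT\sigma\in\mathcal M_\delta$. By scaling,
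\[
\int_{\mathbb C}\big|\log|1-z/\zeta|\big|\,|\zeta|^\delta\,\varpi(\zeta)=C_\delta|z|^\delta .
\]
So $T:\mathcal M_\delta\to\mathcal B_\delta$ is bounded. The same holds, uniformly, for exponents in $[\delta/2,\delta]$.

Given $s$ and $v\in\mathcal B_\delta$, put
\[
\rho_j=s_j\ee^{v(p_j)},\qquad\ell_j(y)=H_j(\rho_j^{1/\kappa_j}y),\qquad\ell=\sum\chi_j\ell_j ,
\]
where $\chi_j$ is a cutoff equal to $1$ on $B_j$ and supported in a slightly larger disk. Note that $\ell_j''=\rho_jy^{\kappa_j-2}\ee^{\ell_j}$. The function $\Gamma_t+u_0+\ell+v$ solves \eqref{reduced} provided that
\begin{equation}\label{fixed}
v=T(m+vm-\mathcal N),\qquad\mathcal N=\ee^{\Gamma_t+\ell+v}\widetilde m-dd^c\ell .
\end{equation}
When $s_j=|t_j|^2$, we have on $B_j$
\begin{equation}\label{N}
\mathcal N=\Big[\big(q_t-q_t(p_j)\big)\,y^{\kappa_j-2}\ee^{v+\ell_j}+\big(\ee^{v-v(p_j)}-1\big)\,\ell_j''\Big]\varpi .
\end{equation}
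For independent $t$ and $s$, we take \eqref{N} as the definition of $\mathcal N$ on $B_j$.

By Lemma \ref{profile}, $\ell_j\le0$ and its derivatives in $\log\rho_j$ are $O(\rho_j^{2b_j/3}y)$. Likewise $\ell_j''$ and its derivatives in $\log\rho_j$ are $O(\rho_j^{2b_j/3})$, uniformly for $y\ge1$. In \eqref{N}, powers of $y$ are absorbed by $q_t-q_t(p_j)=O(|z|^{2\delta})$. Hence $\mathcal N$ is a smooth function of $(t,\log s,v)$ with values in $\mathcal M_\delta$. Its derivatives are bounded, and those involving $\log s_j$ are $O(s_j^{2b_j/3})$. As $(t,s,v)\to0$, the measure $\mathcal N$ tends to $m$, and its $v$-derivative tends in operator norm to multiplication by $m$. This last convergence is uniform for exponents in $[\delta/2,\delta]$.

For small $(t,s)$, the map in \eqref{fixed} is therefore a contraction of a small ball in $\mathcal B_\delta$, and it has a smooth fixed point $v(t,s)$. Differentiate \eqref{fixed}. Each derivative of $v$ is the image, under a uniformly bounded operator, of a sum of derivatives of the map applied to lower derivatives of $v$. If $\log s_j$ is involved, it is involved in some factor of every term. By induction, $v$ is admissible. Put $v_j=v(p_j)$.

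At $s_j=|t_j|^2$, uniqueness and \eqref{potential} give $\partial_iK=\int\partial_i(\ee^{\Gamma_t})\,\ee^{\ell+v}d\widetilde m$. On $B_j$ the integrand is $(\partial_iq_t)\ee^v\cdot y^{\kappa_j-2}\ee^{\ell_j}\varpi$. The value of $(\partial_iq_t)\ee^v$ at $p_j$ is $\delta_{ij}\rho_j/t_j$, and it contributes
\[
\frac{\delta_{ij}}{t_j}\int_{y_0}^\infty\ell_j''\,dy=\delta_{ij}\frac{I_j(\rho_j)}{t_j}.
\]
After this value is subtracted, the first factor is $O(|z|^\delta)$, which absorbs all powers of $y$. So the rest of the integral is an admissible function $Q_i$.

Suppose now that all $\kappa_j=2$, and put $a_j=\sqrt{s_j}$. Then $\ell_j=-2\log(1+a_j\ee^{v(p_j)/2}y/\sqrt2)$. All derivatives of $\ell_j$ and $\ell_j''$ in $a_j$ and $v(p_j)$ are bounded by powers of $y$, uniformly as $a_j\to0$. We repeat the induction with derivatives in $(t,a)$, to show that each derivative of $v$ is bounded in $\mathcal B_{\delta'}$ for every $\delta'\in[\delta/2,\delta)$. Assume this for the lower derivatives. A power of $y$ costs an arbitrarily small amount of the exponent, so the terms built from them are bounded in every $\mathcal M_{\delta'}$. The linearized equation is uniformly invertible on $\mathcal B_{\delta'}$, and this completes the step. It follows that $v_j$ and $Q_i$ have bounded derivatives of all orders in $(t,a)$, so they extend smoothly to $a_j=0$.
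\end{proof}

\begin{lemma}\label{lower}
Near $D_0$, the form $\Omega$ dominates a positive multiple of the Euclidean form.
\end{lemma}

\begin{proof}
Otherwise there are Euclidean unit vectors $\xi_n\to\xi$, at points off $Z$ tending to $D_0$, with $\|\xi_n\|\to0$. In the notation of the proof of Proposition \ref{kahler},
\[
\|\xi_n\|^2=\|\db\Gamma_n'\|^2+\|\db u_n'\|^2+\int|\Gamma_n'+u_n'|^2dm_{D_n}.
\]
The first term shows that the limit $\Gamma'$ is meromorphic. The second shows that $u_n'$ minus its mean tends to zero in $L^2$. By the proof of Lemma \ref{neck}, $m_{D_n}\ge c\,\omega_0$ on a fixed disk away from $S$ and $D_0$, with $c>0$. The third term then shows that $\Gamma'$ is constant on this disk, hence on $X$. But it has principal part $\xi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curvature}]
(i) Consider the vector fields $t_j\partial_j$ for $j\le r$, $\partial_j$ for $j>r$, and their conjugates. Let $\mathcal A$ be the algebra of bounded functions, near $D_0$ and off $Z$, that stay bounded under any product of these fields, the result being $O(|\log|t_j||^{-3/2})$ whenever $t_j\partial_j$ or its conjugate occurs. Such functions extend continuously across $Z$. The algebra contains $\Lambda_j^{-1/2}$, $\bar t_j\Lambda_j^{1/2}$, and all admissible functions evaluated at $s_j=|t_j|^2$.

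Put $\bar e_j=\Lambda_j^{-1/2}\db_j$. For admissible $Q$ and $j\le r$,
\[
\bar e_jQ=\Lambda_j^{-1/2}\frac{\partial Q}{\partial\bar t_j}+\frac{\Lambda_j^{-1/2}}{\bar t_j}\frac{\partial Q}{\partial\log s_j}.
\]
The last term and its derivatives along the above fields are $O(|t_j|^{b_j/3})$. When a field $t_i\partial_i$ with $i\ne j$ occurs, a weighted geometric mean of the two available bounds also gives a positive power of $|t_i|$. Thus $\bar e_jQ\in\mathcal A$ for every $j$, and it vanishes at $D_0$ if $j\le r$ and $\kappa_j\ge1$.

Write $\Omega=\frac{\ii}{2\pi}\sum\Omega_{i\bar\jmath}\,dt_i\wedge d\bar t_j$, and similarly for $\theta_0$. By \eqref{dK},
\[
\frac{\Omega_{i\bar\jmath}}{\sqrt{\Lambda_i\Lambda_j}}
=\frac{(\theta_0)_{i\bar\jmath}}{\sqrt{\Lambda_i\Lambda_j}}+\frac{\bar e_jQ_i}{\sqrt{\Lambda_i}}
+\frac{\ee^{v_i}I_i'(\rho_i)}{\Lambda_i}\Big(\delta_{ij}+\bar t_i\Lambda_i^{1/2}\,\bar e_jv_i\Big),
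\]
where the last term is present only for $i\le r$. By Lemma \ref{profile}, $I_i'(\rho_i)/\Lambda_i$ lies in $\mathcal A$ and is positive at $D_0$. So this hermitian matrix has entries in $\mathcal A$. At $D_0$, a column with $j\le r$ and $\kappa_j\ge1$ has a positive diagonal entry and no other nonzero entry. The remaining indices have $\Lambda_j=1$, and their block is positive definite by Lemma \ref{lower}. The matrix is therefore positive definite at $D_0$. This proves (i), and shows that the logarithm of its determinant lies in $\mathcal A$.

(ii) Put $t_j=\zeta_j^2$ for $j\le r$, so that $\sqrt{s_j}=|\zeta_j|^2$. Here $I_j(\rho)=\sqrt{2\rho}/(1+y_0\sqrt{\rho/2})$. So $I_j\,dt_j/t_j$ is a smooth multiple of $\bar\zeta_j\,d\zeta_j$. By Lemma \ref{neck}, $\partial K$ is smooth in the new variables, and hence so is $\Omega$. It is positive definite by (i).

(iii) Let $S_p$ be a defining section of $Z_p$, with a smooth norm, and let ${\rm vol}_0$ be a smooth volume form on $M$. Write
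\[
\Omega^N=\ee^F\prod_{p\ {\rm critical}}|S_p|^{2b_p-2}\ {\rm vol}_0 .
\]
Off $Z$ the Ricci form is $2\pi(\Theta-dd^cF)$, where $\Theta$ is a smooth closed form on $M$ in the class $c_1(M)-\Delta\eta$. Locally $F$ is an element of $\mathcal A$ plus the terms $\log\Lambda_j$ with $\kappa_j=1$. So, in the norms of $\Omega$,
\[
|dF|^2+|dd^cF|\le C\sum_{j\le r}\frac{1}{|t_j|^2\Lambda_j\,\big|\log|t_j|\big|^{3/2}} .
\]
The right side is integrable against $\Omega^N$, whose density is comparable to $\prod\Lambda_j$. Smooth forms on $M$ are bounded for $\Omega$, so the scalar curvature is integrable.

By (i), the usual logarithmic cutoffs $\chi_n\to1$, supported off $Z$, satisfy $\int|d\chi_n|^2\Omega^N\to0$. Hence $\int_{M\setminus Z}d\gamma=0$ for every smooth $(2N-1)$-form with $\gamma\in L^2$ and $d\gamma\in L^1$. In particular $\int dd^cF\wedge\Omega^{N-1}=0$.

By Theorem \ref{volume}, $\Omega=\Omega_1+dd^c\Psi$ with $\Omega_1$ a smooth form in the class $V\eta+\theta$. Locally $\Psi-K$ is smooth, so $\partial\Psi$ is bounded for $\Omega$, by \eqref{dK} and (i). The same form of Stokes' theorem gives $\int\Theta\wedge\Omega^{N-1}=\int\Theta\wedge\Omega_1^{N-1}$. The total scalar curvature of $\ov$ is therefore
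\[
\frac{2\pi}{(N-1)!}\Big(\frac{2\pi^2}{e^2}\Big)^{N-1}\int_M\big((N+1-g-\Delta)\eta-\theta\big)(V\eta+\theta)^{N-1}.
\]
The intersection numbers recalled in Section 4 turn this into the stated formula.
\end{proof}

\section*{Appendix}

We prove Lemma \ref{profile}. With a dot for $x\partial_x$, consider the system
\[
\dot W=(\kappa-Y)W,\qquad\dot Y=Y-W .
\]
Its equilibria are a source at $(0,0)$ and a saddle at $(\kappa,\kappa)$. The triangle $0<W<Y<\kappa$ is invariant under the backward flow, and both coordinates increase in it. The negative eigenvalue $-a$ of the saddle satisfies $a(a+1)=\kappa$. The stable direction thus has slope $dY/dW=a/\kappa\in(0,1)$, so one branch of the stable curve lies in the triangle. As $x\to0$ it tends to the source, with $Y=O(x^\epsilon)$.

Put $H(x)=-\int_0^xY(s)\,ds/s$. The first equation shows that $W$ is a constant multiple of $x^\kappa\ee^H$, and after rescaling $x$ the constant is $1$. The second equation then reads $H''=x^{\kappa-2}\ee^H$. For $k\ge1$, the function $(x\partial_x)^kH$ is a polynomial in $W,Y$ without constant term, and so it is $O(Y)$. Since $Y$ is bounded,
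\[
Y(x)=x\int_x^\infty s^{\kappa-2}\ee^{H(s)}ds .
\]
It follows that
\begin{align*}
Y/x&=c-\int_0^xs^{\kappa-2}\ee^{H(s)}ds,\quad c>0,&&\text{if }\kappa>1,\\
Y/x&=-\log x+c-\int_0^x(\ee^{H(s)}-1)\,\frac{ds}s&&\text{if }\kappa=1,\\
Y/x^\kappa&=\frac1{1-\kappa}+\int_1^\infty s^{\kappa-2}(\ee^{H(xs)}-1)\,ds&&\text{if }\kappa<1 .
\end{align*}
For small $\epsilon$, the function $H$ and its dotted derivatives are $O(x^\epsilon)$ on $(0,\infty)$. These identities therefore give the stated expansions, together with their derivatives. The expansions and the boundedness of $Y$ give $Y=O(x^\gamma)$ for $0\le\gamma<\min(1,\kappa)$. For $\kappa=2$ the explicit function is checked directly.

\end{document}
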